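\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}

\def\calK{\mathcal{K}}
\def\val{\mathrm{val}}
\def\cost{\mathrm{cost}}

\begin{document}

\title{Minimum Linear Arrangement of a Tree in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the minimum linear arrangement problem on trees. Given a tree $T$ with $n$ vertices, the problem is to place the vertices at consecutive integer points of a line so that the total length of the edges is minimized. The best previous algorithm, due to Chung (1984), takes $O(n^{\lambda})$ time for any $\lambda>\log_2 3\approx 1.585$. We give a deterministic algorithm that takes $O(n\log^2 n)$ time. As a consequence, the bipartite crossing number and the cyclic wirelength of a tree can be computed within the same bound.
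\end{abstract}

\section{Introduction}
\label{sec:intro}

Ordering the vertices of a graph so that adjacent vertices end up close together is a basic task in coding theory, circuit layout, graph drawing, and the quantitative study of sentence structure, e.g., \cite{DPS02,FGEA22,Harper64}. We consider the classical form of this task on trees, which is defined as follows.

Let $T$ be a tree with $n\geq 2$ vertices. An {\em arrangement} of $T$ is a bijection $\varphi$ from the vertices of $T$ to $\{0,1,\ldots,n-1\}$. The {\em length} of an edge $uv$ is $|\varphi(u)-\varphi(v)|$, and the {\em cost} of $\varphi$ is the sum of the lengths of all edges. The {\em minimum linear arrangement problem} asks for an arrangement of minimum cost. We denote this cost by $f(T)$.

Goldberg and Klipker~\cite{GK76} solved the problem in $O(n^3)$ time. Shiloach~\cite{Shiloach79} reduced the time to $O(n^{2.2})$ (see~\cite{EF17} for a correction), and Chung~\cite{Chung84} reduced it to $O(n^{\lambda})$ for any $\lambda>\log_2 3$. To our knowledge, Chung's bound has not been improved since 1984, and it has remained open whether the problem can be solved in near-linear time. We answer this question affirmatively with a deterministic $O(n\log^2 n)$ time algorithm.

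As applications, we obtain the same bound for computing the bipartite crossing number and the cyclic wirelength of a tree.

\subsection{Related Work}

On general graphs the problem is NP-hard~\cite{GJS76}, and it can be approximated within a factor of $O(\sqrt{\log n}\log\log n)$~\cite{CHKR10,FL07}.

Several neighboring problems on trees have long had near-linear time algorithms. If the tree is rooted and every vertex must precede its children, the problem is solvable in $O(n\log n)$ time~\cite{AH73}. If the edges are drawn as arcs above the line and are not allowed to cross, it is solvable in linear time~\cite{AEF22,HS03}. An arrangement minimizing the maximum number of edges over a gap between consecutive vertices can be found in $O(n\log n)$ time~\cite{Yannakakis85}. These algorithms do not compute $f(T)$. We refer to the survey~\cite{DPS02} for other layout problems.

\subsection{Our Techniques}

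Our algorithm starts from the structure of optimal arrangements found in the earlier work~\cite{Chung84,GK76,Shiloach79}. At a vertex $v$, an optimal arrangement puts some branches of $v$ alternately to the left and to the right, and it puts the remaining subtree in the middle. Shiloach showed that the remaining subtree must be small compared with each outer branch. We call a subtree with this property a {\em core}. For any tree $C$, the value $f(C)$ can be computed in linear time once $f$ is known for all cores of $C$. These structural facts are not new, but we prove them in the form that we need. The difficulty is that cores overlap and have cores of their own. After $j$ steps, a subproblem may be attached to the rest of $T$ at $j$ different vertices.

To control the recursion, we use a scheme that resembles the {\em connector-bounded centroid decomposition}, which Wang and Zhang~\cite{WZ17} introduced for covering uncertain points in a tree. A connector of a subtree is a vertex at which the subtree was cut off. They make extra cuts so that every subtree has at most two connectors. A node of their decomposition tree is then processed in time linear in the size of its subtree, by computing the information for the new connector and copying the rest from the parent node. We cannot make extra cuts, because our cuts are dictated by the objective function. Instead, we let every subproblem remember only {\em one} connector, its newest. We show that a core that does not reach this connector is already a core of the parent subproblem, so its entry can be copied from there. This gives a decomposition tree of logarithmic height in which every node is processed in linear time.

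In~\cite{WZ17}, the subtrees on one level of the decomposition tree are disjoint, which bounds their total size at once. Ours are not disjoint, and losing even a constant factor per level would cost a power of $n$. Our main technical contribution is a potential that is within a constant factor of the size of a subproblem and whose total {\em never increases} from one level to the next, after the first level. It follows that every level has total size $O(n\log n)$.

Section~\ref{sec:pre} introduces notation and basic inequalities. Section~\ref{sec:main} gives the algorithm, assuming two lemmas. The first is a recurrence, proved in Section~\ref{sec:rec}. The second bounds the size of the decomposition tree and is proved in Section~\ref{sec:size}. The applications are in Section~\ref{sec:app}.

\section{Preliminaries}
\label{sec:pre}

For a tree $C$, the {\em size} $|C|$ is its number of {\em edges}, so an arrangement of $C$ uses the positions $0,\ldots,|C|$. A tree of size $0$ is {\em trivial}. We write $a^+=\max\{a,0\}$. All integers in our algorithm have $O(\log n)$ bits, and arithmetic on them takes constant time.

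For an edge $vu$ of $C$, the {\em branch} at $v$ through $u$ consists of this edge and the component containing $u$ after $v$ is deleted. The branches at $v$ partition the edges of $C$. If $B$ is a branch at $v$, then $C-B$ denotes the union of the other branches at $v$ (or $v$ alone if there are none), and $B^\circ$ denotes $B$ with the vertex $v$ deleted. A {\em centroid} of $C$ is a vertex at which every branch has size at most $(|C|+1)/2$. A centroid always exists and can be found in linear time.

If $C_1$ and $C_2$ are edge-disjoint subtrees of $C$, then restricting an arrangement of $C$ to each of them shows that
\begin{equation}\label{eq:super}
f(C)\geq f(C_1)+f(C_2).
\end{equation}

For a vertex $v$ of $C$, let $g(C,v)$ be the minimum, over all arrangements $\varphi$ of $C$, of the cost of $\varphi$ plus $\varphi(v)$. For a branch $B$ at $v$ through $u$, let $h(B)=1+g(B^\circ,u)$. An optimal arrangement or its mirror image has $\varphi(v)\leq |C|/2$, and $f(B)\geq f(B^\circ)+1$ by~\eqref{eq:super}. Hence,
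\begin{equation}\label{eq:half}
g(C,v)\leq f(C)+|C|/2 \qquad\text{and}\qquad h(B)\leq f(B)+(|B|-1)/2.
\end{equation}

Let $P$ be a path of $C$, possibly a single vertex. Deleting the edges of $P$ leaves one component $C[P,u]$ for each vertex $u$ of $P$. Define
$$\val(P)=|C|+\sum_{u\in P}f(C[P,u]).$$
The next lemma is a form of the path decomposition used in~\cite{Chung84,GK76,Shiloach79}.

\begin{lemma}\label{lem:path}
$f(C)$ is the minimum of $\val(P)$ over all paths $P$ of $C$, and $g(C,v)$ is the minimum of $\val(P)$ over all paths $P$ that start at $v$.
\end{lemma}
\begin{proof}
Given a path $P$ from $v$ to $v'$, concatenate optimal arrangements of the trees $C[P,u]$ in their order along $P$. The edges of $P$ then have total length $\varphi(v')-\varphi(v)\leq |C|-\varphi(v)$. Thus $f(C)\leq g(C,v)\leq\val(P)$.

Conversely, take any arrangement $\varphi$ and any vertex $v$, and let $P$ be the path from $v$ to the vertex at position $|C|$. The edges of $P$ have total length at least $|C|-\varphi(v)$, and those of $C[P,u]$ have total length at least $f(C[P,u])$. So the cost of $\varphi$ plus $\varphi(v)$ is at least $\val(P)$. This proves the claim for $g$. Choosing $v$ with $\varphi(v)=0$ proves it for $f$.
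\qed
\end{proof}

A path $P$ with $\val(P)=f(C)$ is an {\em optimal path} of $C$. If $C$ is not trivial, a single-vertex path has value $|C|+f(C)$, so by~\eqref{eq:half} it attains neither $f(C)$ nor $g(C,v)$.

Let $B$ be the branch at $v$ through $u$. Split a path that uses the edge $vu$ into its parts in $B^\circ$ and in $C-B$, and apply Lemma~\ref{lem:path} to these parts. We obtain
\begin{align}
f(C)&\leq h(B)+g(C-B,v),\label{eq:f}\\
g(C,v)&\leq h(B)+|C-B|+f(C-B).\label{eq:g}
\end{align}
Indeed, the right side of~\eqref{eq:f} is the least value of a path that uses $vu$, and the right side of~\eqref{eq:g} is the least value of a path that starts at $v$ and uses $vu$. Therefore, \eqref{eq:f} is tight if and only if some optimal path uses $vu$. If $C$ is not trivial, \eqref{eq:g} is tight for at least one branch $B$ at $v$.

\section{The Algorithmic Scheme}
\label{sec:main}

In this section we define the subproblems, organize them in a decomposition tree, and give the algorithm. The proofs of Lemmas~\ref{lem:rec} and~\ref{lem:size} are postponed to the next two sections.

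\subsection{Cores}

Let $v$ be a vertex of a tree $C$, and let $K$ be a union of branches at $v$. We say that $K$ {\em keeps} these branches and {\em discards} the other branches at $v$. We call $K$ a {\em selection} at $v$ if the following hold.
\begin{enumerate}
\item[(a)] Some kept branch, the {\em main branch}, has size greater than $|K|/2$.
\item[(b)] The number of discarded branches is even (possibly zero).
\item[(c)] Every discarded branch has size greater than $|K|/2$.
\end{enumerate}
A selection $K\neq C$ is a {\em core} of $C$, and $v$ is its {\em connector}. Since a core discards at least two branches, it has size less than $|C|/2$.

\begin{lemma}\label{lem:unique}
In a selection, every kept branch other than the main branch is smaller than the main branch and smaller than every discarded branch. Each branch at $v$ is the main branch of at most one selection at $v$.
\end{lemma}
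\begin{proof}
By (a), the other kept branches have size less than $|K|/2$, which gives the first claim. It follows that two different selections at $v$ with the same main branch $D$ are nested, say $K\subset K'$. By (b), $K'$ keeps at least two branches that $K$ discards, and by (c) each has size greater than $|D|/2$. So $|K'|>2|D|$, contradicting (a).
\qed
\end{proof}

A core of $C$ is thus identified by a directed edge $(v,u)$, where $v$ is its connector and its main branch goes through $u$. We call $(v,u)$ the {\em key} of the core.

We next describe how cores determine $f$. Let $X$ be a tree with a vertex $v$, and let $\alpha\in\{0,1\}$. Write $F_0(X,v)=f(X)$ and $F_1(X,v)=g(X,v)$. Let $K$ be $v$ alone or a union of branches of $X$ at $v$, and let $B_1,\ldots,B_m$ be the other branches at $v$ in non-increasing order of size. We call $K$ {\em admissible} if $K$ is trivial or $m+\alpha$ is even. In this case we define
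\begin{equation}\label{eq:cost}
\cost_\alpha(X,K)=\sum_{i=1}^{m}\Big(h(B_i)+\Big\lfloor\frac{i-1+\alpha}{2}\Big\rfloor|B_i|\Big)+\frac{m+\alpha}{2}\,|K|+f(K).
\end{equation}

Now root a non-trivial tree $C$ at a centroid $c$, and let $C_v$ be the subtree rooted at $v$. Set $\alpha_c=0$, and $\alpha_v=1$ for $v\neq c$. For $v\neq c$, the branch at $v$ through its parent has size at least $(|C|+1)/2$, so every core at $v$ discards it. Hence, for every $v$, a core of $C$ at $v$ is a union of branches of $C_v$ at $v$. By (b), it is admissible for $C_v$ and $\alpha_v$.

\begin{lemma}\label{lem:rec}
For every vertex $v$ of $C$, the value $F_{\alpha_v}(C_v,v)$ is the minimum of $\cost_{\alpha_v}(C_v,K)$, where $K$ ranges over $v$ alone and the cores of $C$ at $v$.
\end{lemma}

\begin{lemma}\label{lem:node}
The cores of $C$ can be listed implicitly in $O(|C|)$ time. Given $f(K)$ for every core $K$ of $C$, we can compute $f(C)$ in $O(|C|)$ time.
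\end{lemma}
\begin{proof}
Root $C$ at a centroid, and sort the child branches of all vertices by size with one counting sort. Consider a vertex $v$ whose child branches $B_1,\ldots,B_d$ have sizes $n_1\geq\cdots\geq n_d$, and let $s_k=n_{k+1}+\cdots+n_d$.

By Lemma~\ref{lem:unique}, a core with main branch $B_j$ has the form $B_j\cup B_{k+1}\cup\cdots\cup B_d$, where $j\leq k\leq d$, the number $k-1+\alpha_v$ is even, and $s_k<n_j$. Moreover, $k$ is the least index with these three properties. Otherwise $k-2$ would have them too, but $B_{k-1}$ and $B_k$ are discarded and so $n_{k-1}+n_k>n_j$. This least index is non-decreasing in $j$, so one scan finds it for all $j$. For each pair $(j,k)$, we check in constant time that some branch is discarded and that the smallest discarded branch satisfies (c). The triples $(v,j,k)$ that pass represent all cores.

To compute $f(C)$, we evaluate Lemma~\ref{lem:rec} bottom-up. At $v$, the values $h(B_i)=1+g(C_u,u)$ are known from the children $u$ of $v$. We form the prefix sums of the three sequences $h(B_i)$, $\lfloor(i-1+\alpha_v)/2\rfloor n_i$, and $\lfloor(i-2+\alpha_v)/2\rfloor n_i$. The second sequence serves the indices $i<j$ and the third serves $j<i\leq k$. With them, \eqref{eq:cost} takes constant time for each core and for the trivial choice of $K$.
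\qed
\end{proof}

\subsection{The Decomposition Tree $\Upsilon$}

Let $C'$ be a core of $C$ with connector $w$. We say that a core of $C'$ is {\em new} if it contains $w$ and its own connector is not $w$. The following lemma is the reason that one connector suffices.

\begin{lemma}\label{lem:inherit}
A core $K$ of $C'$ that is not new is also a core of $C$, with the same key.
\end{lemma}
\begin{proof}
Let $v$ be the connector of $K$. The tree $C$ is obtained from $C'$ by attaching an even number of branches at $w$, each of size greater than $|C'|/2>|K|/2$. If $v=w$, these become additional discarded branches. Otherwise $w\notin K$, and they only enlarge the discarded branch at $v$ that contains $w$. Conditions (a)--(c) are preserved in both cases.
\qed
\end{proof}

We define a {\em decomposition tree} $\Upsilon$ in which every node $\mu$ stores a subtree $T(\mu)$ of $T$. The root stores $T$ and has one child for each core of $T$. For any other node $\mu$, the subtree $T(\mu)$ is a core of the subtree of its parent, and $\mu$ has one child for each new core of $T(\mu)$. Different nodes may store the same subtree. Since sizes halve from a node to its child, $\Upsilon$ has height $O(\log n)$.

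\begin{lemma}\label{lem:size}
$\sum_{\mu\in\Upsilon}|T(\mu)|=O(n\log^2 n)$.
\end{lemma}

\subsection{The Algorithm}

The algorithm has three phases.

The first phase builds $\Upsilon$ top-down. Each node $\mu$ holds its own copy of $T(\mu)$, whose edges point to their copies at the parent node. It also holds a {\em table} that maps the key of every core $K$ of $T(\mu)$ to a node $\nu$ with $T(\nu)=K$.

To process $\mu$, we list the cores of $T(\mu)$ by Lemma~\ref{lem:node}. If $\mu$ is the root, we create a child for each core. Otherwise, we mark the path from the centroid of $T(\mu)$ to the connector of $T(\mu)$, which lets us test in constant time whether a core $(v,j,k)$ is new. For a new core, we create a child, write out its subtree, and enter the child in the table. For any other core, we copy the entry with the same key from the table of the parent. This entry exists by Lemma~\ref{lem:inherit}.

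The second phase visits all nodes in non-decreasing order of $|T(\mu)|$ and computes $f(T(\mu))$ by Lemma~\ref{lem:node}. Every table entry points to a node with a smaller subtree, so the required values are available. We record a minimizing $K$ at each vertex of each $T(\mu)$.

The third phase constructs an arrangement from the recorded choices. To realize~\eqref{eq:cost}, we put an optimal arrangement of $K$ in the middle. Then, from the outside inwards, we put $B_i^\circ$ on the left if $i+\alpha$ is odd and on the right otherwise. Each $B_i^\circ$ is arranged recursively so as to attain $h(B_i)$, and is mirrored if it is on the left.

This arrangement has the claimed value. If $\alpha=1$, count the term $\varphi(v)$ as an additional edge from $v$ to the left end. The block $B_i^\circ$ has $|B_i|$ vertices and is passed over by $\lfloor(i-1+\alpha)/2\rfloor$ edges from $v$. If $K$ is not trivial, the edges leaving $K$ form $(m+\alpha)/2$ left-right pairs, and each pair covers the block of $K$ once. Adding these terms gives~\eqref{eq:cost}. Positions are assigned top-down by passing an interval and a direction to each recursive call.

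\subsection{The Time Complexity}

\begin{theorem}\label{theo:main}
A minimum linear arrangement of a tree with $n$ vertices can be computed in $O(n\log^2 n)$ time.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:rec}, \ref{lem:node}, and~\ref{lem:inherit}. In the first phase, a node $\mu$ takes $O(|T(\mu)|)$ time plus time linear in the sizes of its children. In the second phase it takes $O(|T(\mu)|)$ time, and the nodes are ordered by bucket sort. By Lemma~\ref{lem:size}, both phases take $O(n\log^2 n)$ time. In the third phase, the cores used that contain a given edge are nested and their sizes halve. So these cores have total size $O(n\log n)$, which also bounds the time of this phase.
\qed
\end{proof}

\section{The Recurrence}
\label{sec:rec}

This section proves Lemma~\ref{lem:rec}. The bound on $|B_i|$ in the next lemma is essentially Shiloach's threshold~\cite{Shiloach79}. We use the notation of~\eqref{eq:cost}.

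\begin{lemma}\label{lem:peel}
Let $X$ be a tree with a vertex $v$, and let $\alpha\in\{0,1\}$.
\begin{enumerate}
\item $F_\alpha(X,v)\leq\cost_\alpha(X,K)$ for every admissible $K$.
\item Suppose that $X$ is not trivial, and that $\alpha=1$ or some optimal path of $X$ contains $v$. Then equality holds for an admissible $K\neq X$ with the following properties. If $K$ is not trivial, no optimal path of $K$ contains $v$, and $|B_i|>|K|/2$ for all $i$. If $\alpha=0$, some optimal path of $X$ uses the edge of $B_1$ at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the branches outside $K$ in any order $B_1,\ldots,B_m$. Let $X_0=X$, $X_i=X_{i-1}-B_i$, and $a_i=(\alpha+i)\bmod 2$. Inequalities~\eqref{eq:f} and~\eqref{eq:g} say that
\begin{equation}\label{eq:step}
F_{a_{i-1}}(X_{i-1},v)\leq h(B_i)+a_{i-1}|X_i|+F_{a_i}(X_i,v)\qquad (1\leq i\leq m).
\end{equation}
Adding these bounds $F_\alpha(X,v)$ by the right side of~\eqref{eq:cost} for the chosen order. This proves the first statement.

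For the second statement, we remove branches one at a time so that~\eqref{eq:step} is tight. By Section~\ref{sec:pre}, this is possible when $X_{i-1}$ is not trivial and either $a_{i-1}=1$ or some optimal path of $X_{i-1}$ contains $v$. We stop as soon as this condition fails and let $K$ be what remains. Then $K\neq X$ is admissible, and either $K$ is trivial or no optimal path of $K$ contains $v$.

The coefficients $\lfloor(i-1+\alpha)/2\rfloor$ are non-decreasing, so sorting the removed branches by non-increasing size does not increase the sum. By the first statement it does not decrease the sum either. Hence $F_\alpha(X,v)=\cost_\alpha(X,K)$, and all inequalities~\eqref{eq:step} are tight for the sorted order. For $\alpha=0$, tightness at $i=1$ gives the claim about $B_1$.

It remains to show that $|B_m|>|K|/2$ if $K$ is not trivial. Write $B=B_m$. Tightness at $i=m$ gives
\begin{equation}\label{eq:tight}
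g(K\cup B,v)=h(B)+|K|+f(K).
\end{equation}
Let $P$ be an optimal path of $K$. It avoids $v$, so it lies in one branch $D$ of $K$ at $v$. Let $S=K-D$. The component $K[P,u]$ that contains $v$ is the union of $D[P,u]$ and $S$, and all other components are the same in $K$ and in $D$. By~\eqref{eq:super} and Lemma~\ref{lem:path},
$$f(K)\geq f(D)+f(S)+|S|.$$
Applying~\eqref{eq:g} to the branch $D$, then~\eqref{eq:f} to the branch $B$, and then~\eqref{eq:half}, we get
\begin{align*}
g(K\cup B,v)&\leq h(D)+|B|+|S|+h(B)+g(S,v)\\
&\leq f(D)+\tfrac{|D|-1}{2}+|B|+|S|+h(B)+f(S)+\tfrac{|S|}{2}\\
&\leq h(B)+f(K)+|B|+\tfrac{|K|-1}{2}.
\end{align*}
Comparing with~\eqref{eq:tight} yields $|B|\geq(|K|+1)/2$.
\qed
\end{proof}

\begin{lemma}\label{lem:centroid}
If no optimal path of a tree $X$ contains the vertex $v$, then some branch at $v$ has size greater than $(|X|+1)/2$.
\end{lemma}
\begin{proof}
Among all vertices on optimal paths of $X$, let $z$ be one closest to $v$. Let $D$ be the branch at $v$ containing $z$, and let $W$ be the branch at $z$ containing $v$. They cover $X$ and share an edge, so $|D|+|W|\geq|X|+1$. Suppose that $|D|\leq(|X|+1)/2$. Then $|W|>|X|/2$.

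Apply the second statement of Lemma~\ref{lem:peel} at $z$ with $\alpha=0$. If $K$ contained $W$, we would have $m\geq 2$ and $|B_1|+|B_2|>|K|>|X|/2$, which is impossible. So $W$ is one of the $B_i$, and since it is the largest, $W=B_1$. Then some optimal path uses the edge from $z$ towards $v$, contradicting the choice of $z$.
\qed
\end{proof}

We can now prove Lemma~\ref{lem:rec}. By the first statement of Lemma~\ref{lem:peel}, $F_{\alpha_v}(C_v,v)$ is at most the stated minimum. If $C_v$ is trivial, both are zero. Otherwise the second statement applies to $X=C_v$, because either $\alpha_v=1$, or $v=c$ lies on an optimal path by Lemma~\ref{lem:centroid}. Suppose that the resulting $K$ is not trivial. It satisfies (a) by Lemma~\ref{lem:centroid}. In $C$ it discards $m+\alpha_v$ branches, a positive even number. These are $B_1,\ldots,B_m$ and, if $v\neq c$, the branch through the parent, which is larger than $K$. So (b) and (c) hold as well, and $K$ is a core of $C$. This proves Lemma~\ref{lem:rec}.

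\section{The Size of the Decomposition Tree}
\label{sec:size}

This section proves Lemma~\ref{lem:size}. It would be natural to charge each core to the edges of its main branch. This is not enough for the children of a node, because the main branch of a child may point back towards the connector of the node and use the same edges again. Such a child is paid for by a branch that it discards, which may cover only half of the charge. We record the shortfall as a {\em debt} and subtract it from the potential.

\subsection{The Potential}

Let $Y$ be a rooted tree, and let $B_1,\ldots,B_d$ be the branches at its root in non-increasing order of size. Each $B_i$ has the same root as $Y$. For $d\geq1$, let $p=|B_1|$, $q=|B_2|$ (with $q=0$ if $d=1$), and $s=|Y|-p-q$. We call $Y$ {\em balanced} if $2q>p+s$. The {\em debt} of $Y$ is
$$
\delta(Y)=\begin{cases}
0 & \text{if } d=0,\\
(\delta(Y^\circ)-1)^+ & \text{if } d=1,\\
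(p-q-s+\min\{s,\delta(B_1)\})^+ & \text{if } d\geq 2 \text{ and $Y$ is balanced},\\
(\delta(B_1)-q-s)^+ & \text{if } d\geq 2 \text{ and $Y$ is not balanced},
\end{cases}
$$
where $Y^\circ$ is rooted at the only child of the root. The last formula also holds, trivially, for $d=1$.

If $Y$ is balanced, then $\delta(Y)\leq p-q<q$. By induction,
\begin{equation}\label{eq:debt}
0\leq\delta(Y)\leq|Y|/2 .
\end{equation}
In particular $\delta(Y)=0$ when $p=q$, so ties in the order do not matter.

Suppose that $Y$ is a single branch at its root, and that $Y'$ is obtained by adding branches of total size $x$ at the root. Then
\begin{equation}\label{eq:add}
\delta(Y')\geq\delta(Y)-x.
\end{equation}
Indeed, we may assume $0<x<\delta(Y)\leq|Y|/2$. Then $Y$ is the largest branch of $Y'$ and $Y'$ is not balanced, so equality holds.

Let $S$ and $D$ be trees that share only their common root, where $D$ is a single branch and $|D|>|S|$. Define
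$$\Phi(S,D)=|D|-\delta(S)-(\delta(D)-|S|)^+ .$$
For a core $K$ with main branch $D$, let $\Phi(K)=\Phi(K-D,D)$, with both trees rooted at the connector of $K$.

\begin{lemma}\label{lem:phi}
$|D|/2\leq\Phi(S,D)\leq|D|$. In particular, $|K|\leq4\Phi(K)$ for every core $K$.
\end{lemma}
\begin{proof}
The upper bound is clear. If $\delta(D)\leq|S|$, then~\eqref{eq:debt} gives $\Phi(S,D)\geq|D|-|S|/2\geq|D|/2$. Otherwise it gives $\Phi(S,D)\geq|D|-|S|/2-|D|/2+|S|\geq|D|/2$. Finally, $|K|<2|D|$ by (a).
\qed
\end{proof}

\subsection{The Children of a Node}

\begin{lemma}\label{lem:kraft}
Let $R$ be a tree, let $D$ be a branch at a vertex $z$ with $|D|>|R|/2$, and let $S=R-D$. Let $\calK$ be the set of cores of $R$ that contain $z$ and whose connector is not $z$. Then, with $S$ and $D$ rooted at $z$,
$$\sum_{K\in\calK}\Phi(K)\leq\Phi(S,D).$$
\end{lemma}
\begin{proof}
We use induction on $|D|$. By Lemma~\ref{lem:phi}, we may assume that $\calK\neq\emptyset$.

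Let $u$ be the neighbor of $z$ in $D$. Let $Y$ be the branch at $u$ through $z$, let $B_1,\ldots,B_d$ be the other branches at $u$ in non-increasing order of size, and let $B$ be their union. All these trees are rooted at $u$. Put $e=(\delta(B)-|Y|)^+$. We have $Y^\circ=S$ and $D^\circ=B$, so
$$|B|=|D|-1,\qquad \delta(Y)\geq\delta(S)-1,\qquad e=(\delta(D)-|S|)^+ .$$
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{K\in\calK}\Phi(K)\leq|B|-\delta(Y)-e .
\end{equation}

\paragraph{Grouping the cores.}
The branches discarded by a core in $\calK$ contain more than half of the edges of $R$, and they all lie in one branch at $z$. That branch must be $D$. So the connector of the core is $u$ or a vertex of some $B_j^\circ$.

Let $J$ be the set of indices $j$ for which some selection at $u$ has main branch $B_j$ and keeps $Y$. By Lemma~\ref{lem:unique} this selection is unique. We write it as $Y_j\cup B_j$, where $Y_j\supseteq Y$ is the union of its other kept branches, rooted at $u$.

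If a core in $\calK$ has its connector in $B_j^\circ$, then it contains $u$ and $|B_j|>|R|/2$. In this case the selection with main branch $B_j$ is $R$ itself, so $j\in J$ and $Y_j=R-B_j$. By induction, applied to $u$ and $B_j$, all such cores together have potential at most $\Phi(Y_j,B_j)$.

A core in $\calK$ with connector $u$ keeps $Y$. Either it is $Y_j\cup B_j$ for some $j\in J$ with $Y_j\neq R-B_j$, or its main branch is $Y$. There is at most one core of the latter kind, which we call the {\em back core}. If it exists, let $\Phi_0$ be its potential, let $\sigma$ be the union of its kept branches other than $Y$, and let $s_0=|\sigma|$. Otherwise, let $\sigma$ be trivial and $\Phi_0=s_0=0$. We have shown that
\begin{equation}\label{eq:group}
\sum_{K\in\calK}\Phi(K)\leq\Phi_0+\sum_{j\in J}\Phi(Y_j,B_j).
\end{equation}
We also have
\begin{equation}\label{eq:back}
\Phi_0+\delta(Y)\leq|Y|+\min\{s_0,\delta(Y)\}.
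\end{equation}
This follows from $\Phi_0\leq|Y|-(\delta(Y)-s_0)^+$ if the back core exists, and from~\eqref{eq:debt} if it does not. The branches of $\sigma$ are smaller than $Y$, whereas $|B_j|>|Y|$ for $j\in J$. So no branch of $\sigma$ has its index in $J$.

\paragraph{Paying the debt of $Y$.}
We claim that
\begin{equation}\label{eq:pay}
\Phi_0+\sum_{j\in J}\big(|B_j|-\delta(Y_j)\big)\leq|B|-\delta(Y).
\end{equation}
If $J=\emptyset$, the back core exists because $\calK\neq\emptyset$. Its discarded branches lie in $B$ and have total size greater than $|Y|+s_0$. So~\eqref{eq:pay} follows from~\eqref{eq:back}.

Otherwise, choose $j\in J$ with $|B_j|$ minimum, and let $x=|Y_j|-|Y|$. The branches of $Y_j$ are smaller than $B_j$, so none of them has its index in $J$. Hence $\sum_{i\in J}|B_i|\leq|B|-x$. As debts are non-negative, it is enough to show that
\begin{equation}\label{eq:one}
\Phi_0+\delta(Y)\leq x+\delta(Y_j).
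\end{equation}
If there is no back core, this is~\eqref{eq:add}, so assume that there is one.

The branches of $\sigma$ are smaller than $Y$, so by Lemma~\ref{lem:unique} they belong to $Y_j$. The back core discards an even number of branches, and $B_j$ is one of them. The selection $Y_j\cup B_j$ discards an even number of the others. Therefore $Y_j$ contains an {\em odd} number of the branches that the back core discards. Each of these has size greater than $(|Y|+s_0)/2$, and their total size is $t=x-s_0$.

If $t\geq|Y|$, then~\eqref{eq:one} follows from~\eqref{eq:back}. If $t<|Y|$, there is exactly one such branch, and $|Y|>t>(|Y|+s_0)/2>s_0$. Thus $Y_j$ is balanced, with largest branch $Y$, second largest branch of size $t$, and remaining size $s_0$. By the definition of the debt,
$$\delta(Y_j)\geq|Y|-t-s_0+\min\{s_0,\delta(Y)\}.$$
Together with~\eqref{eq:back}, this gives~\eqref{eq:one}, and so~\eqref{eq:pay} holds.

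\paragraph{Saving the term $e$.}
Recall that $\Phi(Y_j,B_j)=|B_j|-\delta(Y_j)-(\delta(B_j)-|Y_j|)^+$. By~\eqref{eq:group} and~\eqref{eq:pay}, inequality~\eqref{eq:goal} holds if $e=0$. It also holds if
\begin{equation}\label{eq:enough}
1\in J\qquad\text{and}\qquad\delta(B_1)-|Y_1|\geq e.
\end{equation}
Assume that $e=\delta(B)-|Y|>0$, and let $p=|B_1|$, $q=|B_2|$ (or $q=0$ if $d=1$), and $s=|B|-p-q$. There are three cases.

\begin{enumerate}
\item {\em $B$ is not balanced.} Then $e=\delta(B_1)-q-s-|Y|=\delta(B_1)-|R-B_1|$. As $e>0$, we have $|B_1|>|R|/2$. So $1\in J$ and $Y_1=R-B_1$, and~\eqref{eq:enough} holds.

\item {\em $B$ is balanced, and $1\notin J$ or $2\notin J$.} Here $|Y|<\delta(B)<q$. So the branch among $B_1,B_2$ whose index is not in $J$ has size at least $q$ and does not belong to $\sigma$. Hence $\sum_{j\in J}|B_j|\leq|B|-q-s_0$. By~\eqref{eq:group} and~\eqref{eq:back},
$$\sum_{K\in\calK}\Phi(K)\leq|Y|+s_0-\delta(Y)+|B|-q-s_0\leq|B|-\delta(Y)-e .$$

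\item {\em $B$ is balanced, and $1,2\in J$.} The selection with main branch $B_2$ must discard $B_1$. By (b) and (c), it also discards some $B_i$ with $i\geq3$ and $|B_i|>q/2$. So $s>q/2$, and $p<2q-s<q+s$. Consequently, the selection with main branch $B_1$ is not all of $R$, and it discards at least two branches. By Lemma~\ref{lem:unique} one of them is $B_2$, and by (c) another has size greater than $p/2$. Thus $|Y_1|<|Y|+s-p/2$. Since $B$ is balanced, $p/2>p-q$, and so
$$\delta(B_1)-|Y_1|>\min\{s,\delta(B_1)\}-s+(p-q)-|Y|=e .$$
Hence~\eqref{eq:enough} holds.
\end{enumerate}
This proves~\eqref{eq:goal} in all cases.
\qed
\end{proof}

\subsection{Summing over the Levels}

\begin{lemma}\label{lem:first}
The main branches of all cores of $T$ have total size $O(n\log n)$.
\end{lemma}
\begin{proof}
Root $T$ at a centroid. A core at $v$ with main branch $D$ is a union of child branches of $v$. It discards at least two branches, and so at least one child branch, whose size is greater than $|D|/2$. Hence $|D|<\frac23|T_v|$.

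Fix an edge of $T$. By Lemma~\ref{lem:unique}, different cores have different main branches. Those that contain the fixed edge form a chain $D_1\supset D_2\supset\cdots$, whose connectors $v_1,v_2,\ldots$ satisfy $T_{v_{i+1}}\subseteq D_i$. Therefore $|D_{i+1}|<\frac23|D_i|$, and the edge lies in $O(\log n)$ main branches.
\qed
\end{proof}

For $j\geq1$, let $\Psi_j$ be the sum of $\Phi(T(\mu))$ over the nodes $\mu$ of $\Upsilon$ at depth $j$. By Lemmas~\ref{lem:phi} and~\ref{lem:first}, $\Psi_1=O(n\log n)$. For a non-root node $\mu$, apply Lemma~\ref{lem:kraft} to $R=T(\mu)$ with its connector and its main branch. The set $\calK$ then consists exactly of the subtrees of the children of $\mu$. Hence $\Psi_{j+1}\leq\Psi_j$ for all $j\geq1$.

By Lemma~\ref{lem:phi}, the subtrees at depth $j$ have total size at most $4\Psi_j=O(n\log n)$. Since $\Upsilon$ has $O(\log n)$ levels, Lemma~\ref{lem:size} follows. This completes the proof of Theorem~\ref{theo:main}.

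\section{Two Applications}
\label{sec:app}

In a {\em bipartite drawing} of $T$, the two color classes lie on two parallel lines and the edges are straight segments. The {\em bipartite crossing number} of $T$ is the least number of crossing pairs of edges in such a drawing. Shahrokhi, S\'ykora, Sz\'ekely, and Vrt'o~\cite{SSSV01} proved that for every tree $T$ it equals
$$f(T)-n+1-\sum_{v}\Big\lfloor\frac{d_v}{2}\Big\rfloor\Big\lceil\frac{d_v-2}{2}\Big\rceil ,$$
where $d_v$ is the degree of $v$. With Chung's algorithm, this gave an $O(n^{1.6})$ time bound.

The {\em cyclic wirelength} of $T$ is the minimum total edge length when the vertices are placed bijectively on a cycle with $n$ vertices and each edge is measured along the shorter arc. Bezrukov and Schroeder~\cite{BS98} proved that for every tree $T$ it equals $f(T)$.

Combining these two identities with Theorem~\ref{theo:main} gives the following.

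\begin{theorem}
The bipartite crossing number and the cyclic wirelength of a tree with $n$ vertices can be computed in $O(n\log^2 n)$ time.
\end{theorem}

\end{document}
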